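\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ths}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{NNths}{Theorem}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\title[Configuration domains in arbitrary genus]{Configuration domains of quadratic differentials in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30, 57R30}
\keywords{Quadratic differentials, configurations, \^homologous saddle connections, principal boundary, prongs}

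\begin{document}

\begin{abstract}
Remove from a stratum of quadratic differentials the surfaces having two shortest saddle connections that are not \^homologous. Boissy showed that in genus zero the connected components of what remains correspond bijectively to configurations. We classify these components, and determine their homotopy type, for all strata in all genera. The bijection persists in genus one and fails in every higher genus. We also determine the components of the spaces of quadratic differentials with two marked separatrices. Apart from hyperelliptic ones, exactly seven of these spaces acquire additional components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A flat surface of area one degenerates when some of its saddle connections become short. Saddle connections that are forced to shrink together are called \emph{\^homologous}, and the combinatorial type of a maximal family of them is a \emph{configuration}. Configurations were listed in \cite{EMZ} for Abelian differentials and in \cite{MZ,B2} for quadratic differentials. This paper describes the set of surfaces that degenerate according to a given configuration.

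Let $\Q$ be a stratum of quadratic differentials with at most simple poles, and let $N\geq1$. Let $\Q^N$ be the set of surfaces on which every saddle connection not \^homologous to a shortest one is more than $N$ times as long as it. Let $\Q^N_1$ be its subset of surfaces of area one. For $N=1$ this is the complement of the ``diagonal'' $\Delta$ of \cite{B1}. The connected components of $\Q_1^N$ are the \emph{configuration domains}. The family of shortest saddle connections has a locally constant configuration, and we write $\Q_1^N(\C)$ for the part of $\Q_1^N$ where this configuration is $\C$.

Boissy \cite{B1} proved that $\Q_1^N(\C)$ is connected in genus zero. In higher genus he proved this for a single saddle connection joining two distinct singularities, provided that merging them leads to a connected stratum. We treat all strata and all configurations.

Cutting along a family with configuration $\C$ gives pieces $S_1,\dots,S_m$. If $S_j$ is not a cylinder, we formally collapse each of its boundary components to a point, called a \emph{framed point}. This defines a \emph{boundary stratum}. Let $\F_j$ be the cover of that stratum obtained by marking a vertical separatrix at each framed point. If $S_j$ is a cylinder, then $\F_j\cong(0,\infty)\times\mathbb S^1$ records its width and twist. The finite group $\Aut(\C)$ of symmetries of $\C$ acts on $\prod\F_j$. Precise definitions are in Section~\ref{s:framed}.

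\begin{MT}
Let $\Q$ be a stratum of any genus, let $N\geq1$, and let $\C$ be a configuration that occurs in $\Q$.

\emph{(1)} The orbifold $\Q_1^N(\C)$ is homotopy equivalent to
\[
\mathbb S^1\times(\F_1\times\dots\times\F_m)/\Aut(\C).
\]
In particular, the configuration domains with configuration $\C$ are in natural bijection with the orbits of $\Aut(\C)$ on $\pi_0(\F_1)\times\dots\times\pi_0(\F_m)$.

\emph{(2)} Let $\K$ be a connected component of the boundary stratum of $S_j$. The part of $\F_j$ lying over $\K$ is connected, except in the following cases.
\begin{itemize}
\item[a)] $\K$ is $\mathcal H^{hyp}(h-1,h-1)$, with $h\geq2$ and possibly with marked regular points, and both zeros are framed. There are $h$ components.
\item[b)] $\K$ is a nonhyperelliptic component of Abelian differentials, it has zeros of odd degree, and all of them are framed. There are two components.
\item[c)] $\K$ is a hyperelliptic component of quadratic differentials, and there are two framed points of the same odd order $k\geq1$. There are $k+2$ components, or $k+3$ if the stratum is $\Q(k,k,k,k)$.
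\item[d)] $\K$ is the nonhyperelliptic component of one of the strata
\begin{gather*}
\Q(\underline4,\underline1,-1),\qquad \Q(\underline1,\underline1,3,-1),\\
\Q(\underline7,\underline1),\quad \Q(\underline4,\underline4),\quad
\Q(\underline4,\underline1,3),\quad \Q(\underline1,\underline1,6),\quad
\Q(\underline1,\underline1,3,3),
\end{gather*}
and the framed points are the underlined ones. There are three components.
\end{itemize}
\end{MT}

The components of the strata themselves are known \cite{KZ,L,CM}. In each of the four cases we give an explicit invariant and the action of $\Aut(\C)$ on it, so the classification is complete. The theorem also covers strata of squares of Abelian differentials. Since $\omega$ and $-\omega$ are joined by rotations, it classifies the configuration domains of Abelian strata as well.

The list in d) has a short description: adding $2$ to both underlined orders must give one of the exceptional strata of Lanneau and Chen--M\"oller.

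\begin{cor}\label{c:low}
In genus $0$ and $1$, configuration domains are in bijection with configurations. In genus $0$ every configuration domain is an aspherical orbifold.
\end{cor}

\begin{cor}\label{c:high}
For every $g\geq2$ the bijection fails in the connected stratum $\Q(4g-3,1,-1,-1)$. For every $g\geq4$, some configuration of $\Q(4g-6,2)$ consisting of one saddle connection has exactly $g$ domains.
\end{cor}

\begin{cor}\label{c:delta}
Let $N'\geq N$ and $\delta>0$. The set of surfaces of $\Q_1^{N'}$ with a saddle connection shorter than $\delta$ includes into $\Q_1^N$ as a homotopy equivalence.
\end{cor}

The principal boundary is described by surgeries in \cite{EMZ,MZ} and by twisted differentials in \cite{CC}. Compactifications such as that of \cite{CMZ} describe small neighborhoods of boundary points. Part~(1) is a global statement, valid down to $N=1$, and its proof does not use them. The union of all the cusps was studied by Boissy \cite{B4}, who showed that each component of a stratum has one end.

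Cases a) and b) of part~(2) are deduced from Boissy's theorem on framed translation surfaces \cite{B5}; see \cite{B6} for the meromorphic version. Apisa and Aygun \cite{AA} study the monodromy of two separatrices for $k$-differentials and determine it in genus one. For quadratic differentials of finite area we determine it in all genera, and case d) appears to be new.

\subsection{Basic definitions}
A \emph{flat surface} has conical singularities, linear holonomy in $\{\pm1\}$ and a vertical direction. A singularity of order $k\geq-1$ has angle $(k+2)\pi$. The notation $\Q(k_1,\dots,k_n)$ refers to differentials that are not squares. The ambient stratum $\Q$ is either one of these or a stratum of squares in genus at least two. It has no marked regular points, but boundary strata may have some.

A \emph{prong} is a germ of vertical geodesic issued from a singularity, a marked point or a corner of the boundary, and pointing into the interior. A point of order $k$ has $k+2$ prongs, and a corner of angle $\theta$ has $\theta/\pi-1$. An automorphism that fixes a prong is the identity.

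When two orbifolds are quotients of manifolds by the same finite group, we call them homotopy equivalent if the manifolds are equivariantly homotopy equivalent.

\subsection{\^Homologous saddle connections}
Two saddle connections are \^homologous if their anti-invariant classes on the canonical double cover agree up to sign. For squares this means that they are homologous up to sign.

Let $\gamma$ be a family of pairwise \^homologous saddle connections on $S$. The \emph{pieces} are the metric completions of the components of $S\setminus\gamma$. Each element of $\gamma$ gives two \emph{sides}. The pieces are the vertices of a graph whose edges are the elements of $\gamma$. Call a vertex \emph{negative} if the piece has nontrivial holonomy. We use the following facts from \cite[Proposition~1, Theorem~2]{MZ} and \cite{EMZ}.

\begin{NNths}[Masur--Zorich; Eskin--Masur--Zorich]
Two saddle connections are \^homologous if and only if the ratio of their lengths is constant under small deformations. They are then parallel, and the ratio is $1/2$, $1$ or $2$.

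Up to inserting vertices of valence two with trivial holonomy, the graph of $\gamma$ is one of the following:
\begin{enumerate}
\item[(i)] an edge joining two negative vertices;
\item[(ii)] a loop at a negative vertex;
\item[(iii)] a loop at a vertex with trivial holonomy, joined by an edge to a negative vertex;
\item[(iv)] two loops at two vertices with trivial holonomy, joined by an edge;
\item[(v)] two loops at one vertex with trivial holonomy;
\item[(vi)] a loop at a vertex with trivial holonomy.
\end{enumerate}
Case \emph{(vi)} occurs exactly when the differential is a square.
\end{NNths}

The \emph{configuration} of a maximal family consists of:
\begin{itemize}
\item the set of sides, with their pairing and their distribution among the pieces;
\item the cyclic order of the sides along each boundary component, and the angles between consecutive sides;
\item for each piece, the orders of its interior singularities and whether its holonomy is trivial.
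\end{itemize}
The group $\Aut(\C)$ consists of the permutations of the sides that preserve these data. We consider configurations that occur on surfaces with no other saddle connection parallel to $\gamma$. Contracting the direction of $\gamma$ moves such a surface into $\Q^N$.

\subsection{Framed boundary strata}\label{s:framed}
Make $\gamma$ vertical, and let $S_j$ be a piece that is not a cylinder. The prongs along one boundary component form a cyclically ordered set, determined by $\C$. It is nonempty by Lemma~\ref{l:prong}. If it has $\kappa$ elements, we give the component the order $\kappa-2$. The \emph{boundary stratum} of $S_j$ has these orders together with those of the interior singularities. Its holonomy is trivial if and only if that of $S_j$ is.

A point of $\F_j$ is a surface of the boundary stratum together with the following data. To each boundary component is assigned its own framed point, of the same order, and a bijection between their prongs that respects the cyclic orders. When the holonomy is trivial, prongs fall into two classes, upward and downward. This partition is determined by $\C$ (Lemma~\ref{l:length}), and the bijections must respect it.

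Choose a base prong on each boundary component, all in the same class if the holonomy is trivial. Then $\F_j$ becomes the space of quadratic differentials with a marked prong at each framed point, or of Abelian differentials with a marked upward prong at each framed point. It is a manifold.

For a cylinder, $\F_j$ is the space of flat cylinders with the prescribed labeled sides. The group $\Aut(\C)$ acts on $\prod\F_j$ by relabeling.

\subsection{Reader's guide}
The proof has three steps.
\begin{enumerate}
\item In Section~\ref{s:cut} we replace $\Q_1^N(\C)$ by a product of spaces of surfaces with vertical boundary.
\item In Section~\ref{s:fol} we relate such a surface to all the closed surfaces that have the same vertical foliation. The relation has convex fibers in both directions. This replaces the surgeries of \cite{MZ,B1}, which depend on a choice of path.
\item In Section~\ref{s:two} we find the components of the spaces of quadratic differentials with one or two marked prongs.
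\end{enumerate}
The results are assembled in Section~\ref{s:end}.

\section{Cutting along the shortest saddle connections}\label{s:cut}

For $S\in\Q^N$, let $\gamma_1$ be a shortest saddle connection, and let $\gamma$ be the maximal \^homologous family containing it.

\subsection{Three lemmas}
The first lemma is essentially \cite[Lemma~5.2]{B1}.

\begin{lem}\label{l:open}
The set $\Q^N$ is open, and $\gamma$ remains maximal under small deformations.
\end{lem}

\begin{proof}
Otherwise there are surfaces $S_n\to S$ with saddle connections $s_n\notin\gamma$ that are either of length at most $N|\gamma_1|$ or \^homologous to $\gamma_1$. Along a subsequence, $s_n$ converges to a chain of parallel saddle connections of $S$. The vector of $s_n$ is the sum of the vectors of the links, measured on $S_n$.

If all links were in $\gamma$, then $s_n$ would be parallel to $\gamma$, and would coincide with the first link. So some link $s$ is not in $\gamma$, and $|s|>N|\gamma_1|$. This excludes the first alternative. In the second, $|s_n|\leq2|\gamma_1|$, so $s$ is the only link. Then $s$ is \^homologous to $\gamma_1$, a contradiction.
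\end{proof}

From now on $\gamma_1$ is vertical of length $1$. The sides of a piece with trivial holonomy are divided into left sides and right sides, up to exchanging the two names.

\begin{lem}\label{l:length}
A negative piece has at most two sides, of total length at most $2$. In any other piece, the left sides and the right sides have the same total length, which is at most $2$.

The lengths of the sides and their division into left and right depend only on $\C$. If pieces with these data are glued according to $\C$, the resulting family $\gamma$ is \^homologous.
\end{lem}

\begin{proof}
In a piece with trivial holonomy the boundary vectors sum to zero. At a vertex of valence two, the two sides are therefore opposite and of equal length. So in cases (i), (ii) and (vi) all lengths are $1$.

At a vertex of valence three we get $\pm a\pm a\pm b=0$, where $a$ is the length along the loop. Hence $b=2a$, and the ends of the loop are on the same side. In cases (iii) and (iv) the loops thus have length $1$, and the remaining edges have length $2$.

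In case (v), suppose that one loop had a left end and a right end. Then so would the other, and $S$ would have trivial holonomy. So one loop has two left ends and the other has two right ends, and all lengths are $1$.

The same linear relations hold after a small deformation, and they fix the ratios of the lengths. This gives the last assertion.
\end{proof}

\begin{lem}\label{l:prong}
If a boundary component of a piece has no prong, the piece is a cylinder.
\end{lem}

\begin{proof}
All angles along this component equal $\pi$. So it bounds a maximal vertical cylinder, of circumference at most $2$ by Lemma~\ref{l:length}. Suppose that the other end of the cylinder contains a saddle connection $s\notin\gamma$. As $|s|>1$ and all saddle connections have length at least $1$, this end consists of $s$ alone. Then $|s|/|\gamma_1|$ is constant under deformation, contradicting maximality. So both ends lie in $\gamma$, and the cylinder is the whole piece.
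\end{proof}

\subsection{Spaces of pieces}
Let $\PP_j$ be the moduli space of flat surfaces with vertical boundary and labeled sides, with the data that $\C$ and Lemma~\ref{l:length} prescribe for $S_j$. For a cylinder, $\PP_j=\F_j$.

Let $M$ be the interior of a piece, with its singularities removed. The forms $\alpha=dx$ and $\beta=dy$ are defined up to a common sign. They are closed $1$-forms with values in a flat real line bundle $\Lambda$ with holonomy in $\{\pm1\}$. We call such forms \emph{twisted}.

Triangulate the piece by saddle connections and vary the interior edges. This gives the usual period coordinates on $\PP_j$, with values in $H^1_c(M;\Lambda)\otimes\mathbb C$. We use them in the following form. Let $V$ be a space of closed, compactly supported twisted forms that maps isomorphically onto $H^1_c(M;\Lambda)$. Then
\begin{equation}\label{e:chart}
(u,v)\longmapsto(M,\alpha+u,\beta+v),\qquad u,v\in V\text{ small},
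\end{equation}
is a chart of $\PP_j$. The same holds for $\F_j$ in the noncylinder case, with the framed points removed from $M$.

Call a vertical saddle connection $s$ in the interior of a piece \emph{rigid} if $\int_su=0$ for all closed, compactly supported twisted forms $u$. Up to rotation and scaling, small deformations of $S$ are the same as independent deformations of its pieces. Hence a saddle connection outside $\gamma$ is \^homologous to $\gamma_1$ if and only if it is vertical and rigid.

Let $\W_j\subset\PP_j$ be the set of pieces whose interior vertical saddle connections are all nonrigid and longer than $N$. For a cylinder, $\W_j=\PP_j$. Put $\W=\prod\W_j$.

Let $\V$ be the space of surfaces of $\Q^N$ with $\gamma_1$ vertical of length $1$, equipped with an isomorphism from their configuration to $\C$. Rotating and rescaling gives
\begin{equation}\label{e:V}
\Q_1^N(\C)\cong\mathbb S^1\times\V/\Aut(\C).
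\end{equation}

\begin{prop}\label{p:W}
The set $\W$ is open in $\prod\PP_j$. Cutting along $\gamma$ is an $\Aut(\C)$-equivariant homotopy equivalence $\V\to\W$. This remains true if $\V$ is replaced by its subset of surfaces of area greater than a given constant.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:open} and~\ref{l:length}, cutting identifies $\V$ with an open subset of $\prod\PP_j$. This subset consists of the points of $\W$ for which every nonvertical saddle connection of the glued surface is longer than $N$.

The horizontal stretch $a_t=\operatorname{diag}(e^t,1)$ preserves $\W$, and it maps $\V$ into itself for $t\geq0$. A surface has finitely many saddle connections of length at most $N$, so every point of $\W$ enters $\V$ for large $t$. Thus $\W=\bigcup_t a_{-t}\V$ is open.

A partition of unity gives an invariant continuous function $t\geq0$ on $\W$ with $a_{t(S)}S\in\V$. The homotopy $S\mapsto a_{\sigma t(S)}S$, $0\leq\sigma\leq1$, proves the equivalence. The same proof applies with the area condition, since $a_t$ multiplies area by $e^t$.
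\end{proof}

\section{Flat structures with a given vertical foliation}\label{s:fol}

In this section we fix a piece that is not a cylinder, and we study $\PP_j$, $\W_j$ and $\F_j$. The convexity of the set of structures with a given foliation is a familiar idea; for translation surfaces see Minsky and Weiss \cite{MW}. We need a version in which the boundary may open and close.

\subsection{Gaps}
A \emph{box} is a copy of $([0,\varepsilon]\times[-\varepsilon,\varepsilon])\setminus\{(0,0)\}$. Take $\kappa$ boxes in cyclic order, and glue the point $(0,y)$, $y>0$, of each to the point $(0,-y)$ of the next. The result is a punctured neighborhood of a cone point of angle $\kappa\pi$.

Let $M$ be a closed oriented surface with finitely many punctures. A nowhere vanishing closed twisted form $\alpha$ is \emph{standard} if, near each puncture, some oriented diffeomorphism carries it to the form $dx$ on such a union of boxes. A closed twisted form $\beta$ is \emph{transverse} if $\alpha\wedge\beta>0$. Local primitives of $(\alpha,\beta)$ then define a flat structure on $M$, whose vertical leaves are those of $\alpha$.

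On a box write $\beta=dY$. The function $Y$ increases with $y$ for $x>0$, so by continuity $Y(0,y)\geq Y(0,-y)$ for $y>0$. Hence the \emph{gap}
\[
g=\lim_{y\to0^+}\bigl(Y(0,y)-Y(0,-y)\bigr)
\]
exists and is nonnegative. The map $(x,Y)$ embeds the box in the plane. Its image is the region between two graphs over $[0,\varepsilon]$, with a closed segment of length $g$ removed from the left edge.

The metric completion of $M$ is therefore a compact flat surface with vertical boundary. A puncture at which all gaps vanish becomes a point of angle $\kappa\pi$. Any other puncture becomes a boundary component with the same $\kappa$ prongs. The length of boundary between two consecutive prongs is the gap.

Conversely, every surface of $\PP_j$ arises in this way. Fix a smooth nondecreasing function $\psi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The map
\[
(x,y)\longmapsto\bigl(x,\ y+g\,\psi(y/x)\bigr)
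\]
is a diffeomorphism from a box onto $[0,\varepsilon]\times[-\varepsilon,\varepsilon+g]$ minus $\{0\}\times[0,g]$. It is a translation near the prongs. By Lemma~\ref{l:prong}, a deleted neighborhood of each boundary component is a cyclic union of such rectangles.

The configuration prescribes a vector of gaps $w$, which vanishes at the interior singularities. With the prongs labeled, transverse forms with gaps $w$ give points of $\PP_j$. Transverse forms with gaps $0$ give points of $\F_j$.

\subsection{Exchanging transverse forms}
The \emph{period vector} $[\beta]$ records the integrals of $\beta$ along twisted cycles made of closed curves and of arcs that begin and end along prongs. It lies in $H=H^1(\overline M,\Pi;\Lambda)$. Here $\overline M$ is obtained by adding a circle at each puncture, and $\Pi$ is the set of ends of prongs.

The gaps are periods, and so are the lengths of the vertical saddle connections. Let $H_g\subset H$ be the affine subspace of vectors with gaps $g$. Then $H_0=H^1_c(M;\Lambda)$. For $S=(M,\alpha,\beta)$, let $K_g(S)\subset H_g$ be the set of period vectors of all forms that are transverse to $\alpha$ and have gaps $g$. This set is convex.

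\begin{lem}\label{l:slide}
Let $\beta$ and $\beta'$ be transverse forms with the same period vector. There is a diffeomorphism $f$ of $M$ with $f^*\alpha=\alpha$ and $f^*\beta'=\beta$, which preserves each prong and acts trivially on period vectors.
\end{lem}

\begin{proof}
We have $\beta'-\beta=dh$, where $h$ is a twisted function that tends to $0$ at the end of every prong. Let $f(p)$ be the point of the leaf of $p$ such that
\[
\int_p^{f(p)}\beta'=-h(p),
\]
the integral being taken along the leaf.

This point exists. A half-leaf that does not end along a prong returns infinitely often to a compact set, so it has infinite length. If the upward half-leaf from $p$ ends along a prong, the integral of $\beta'$ along it exceeds that of $\beta$ by $-h(p)$. It is therefore greater than $-h(p)$. The downward case is symmetric.

Let $Y$ and $Y'=Y+h$ be primitives of $\beta$ and $\beta'$ near a leaf segment. Then $Y'\circ f=Y$, so $f^*\beta'=\beta$. Clearly $f^*\alpha=\alpha$. Exchanging $\beta$ and $\beta'$ gives the inverse of $f$. Replacing $h$ by $th$, $0\leq t\leq1$, gives a homotopy along the leaves from the identity to $f$. It preserves the ends of the prongs, which proves the last assertions.
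\end{proof}

The spaces $H_0$ and $H_w$ form flat affine bundles over $\PP_j$ and over $\F_j$.

\begin{prop}\label{p:swap}
The sets
\[
\{(S,b):S\in\PP_j,\ b\in K_0(S)\},\qquad
\{(S',b'):S'\in\F_j,\ b'\in K_w(S')\}
\]
are open in the total spaces of these bundles. The rule
\[
\bigl((\alpha,\beta),[\beta']\bigr)\longmapsto\bigl((\alpha,\beta'),[\beta]\bigr)
\]
defines a homeomorphism from the first onto the second.
\end{prop}

\begin{proof}
By Lemma~\ref{l:slide} the rule is well defined, and so is the same rule in the opposite direction. They are inverse to each other.

Take $V$ as in \eqref{e:chart}. For small $u,v,v'\in V$, the form $\alpha+u$ is standard. The forms $\beta+v$ and $\beta'+v'$ are transverse to it, and their gaps are unchanged. The triples $(u,v,v')$ give charts of both total spaces, and in these charts the rule exchanges $v$ and $v'$.
\end{proof}

\subsection{Opening and closing the gaps}
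Below, $\rho$ is a cutoff function supported in the boxes and equal to $1$ near the punctures.

\begin{lem}\label{l:opengap}
For every $S'\in\F_j$, some $b'\in K_w(S')$ gives length greater than $N$ to all vertical saddle connections.
\end{lem}

\begin{proof}
Let $S'=(M,\alpha,\beta')$. On a box with prescribed gap $g$, put $\theta=g\,d(\psi(y/x))$. This defines a closed twisted form near the punctures, with $\alpha\wedge\theta\geq0$.

The compactly supported form $d(\rho\theta)$ is zero in $H^2_c(M;\Lambda)$. Indeed, this group vanishes if the holonomy is nontrivial. If the holonomy is trivial, the integral of $d(\rho\theta)$ is the difference between the total lengths of the left and right sides, which is zero.

Write $d(\rho\theta)=d\mu$ with $\mu$ compactly supported. For large $T$, the closed form $T\beta'+\rho\theta-\mu$ is transverse and has gaps $w$. It gives length greater than $N$ to each of the finitely many vertical saddle connections.
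\end{proof}

The converse follows Calabi's argument with closed transversals \cite{Ca}. The bound $2$ of Lemma~\ref{l:length} is what makes it work for every $N\geq1$.

\begin{lem}\label{l:closegap}
If $S\in\W_j$, then $K_0(S)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\widehat M$ be the holonomy double cover of $M$, or $M$ itself if the holonomy is trivial. It is a connected translation surface. By Lemma~\ref{l:length}, the right sides of its completion have total length at most $2$. Call a path \emph{positive} if $dx>0$ along it.

\emph{Step 1: every point $p\in\widehat M$ lies on a positive closed curve.}
Let $A$ be the set of endpoints of nonconstant positive paths starting at $p$. It is open and is a union of leaves. Suppose that $p\notin A$. Then the frontier $\partial A$ in $\widehat M$ contains $p$.

In any flow box, $A$ is empty, everything, or of the form $\{x>c\}$. The same holds in each box at a puncture, away from its prongs. Hence $\partial A$ consists of finitely many closed leaves and vertical saddle connections, and $A$ lies to the right of each of them.

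Apply Stokes' formula to $dy$ on the completion of $A$. The whole of $\partial A$ belongs to its left boundary. Its right boundary consists of right sides of $\widehat M$. So $\partial A$ has length at most $2$.

Every interior vertical saddle connection is longer than $1$. So is every closed leaf, because an end of its maximal cylinder contains such a saddle connection, by Lemma~\ref{l:prong}. Thus $\partial A$ is a single leaf. If it is a saddle connection, call it $s$. If it is closed, an end of its cylinder contains exactly one interior saddle connection, which we call $s$.

In both cases $\int_su=\pm\int_{\partial A}u=0$ for every closed form $u$ with compact support in $\widehat M$. So the image of $s$ in $M$ is rigid. This contradicts $S\in\W_j$.

\emph{Step 2: construction of the form.}
Let $c$ be a smooth positive closed curve. Thicken it by the vertical flow to an immersed annulus, with vertical parameter $t$. Push forward to $M$ the form $\chi(t)\,dt$, where $\chi\geq0$ is a bump function with $\chi(0)>0$. We get a closed, compactly supported twisted form $\theta_c$. It satisfies $\alpha\wedge\theta_c\geq0$, with strict inequality along the image of $c$.

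The coordinate $y$ of the boxes is a twisted function. The form $d(\rho y)$ has zero gaps, and $\alpha\wedge d(\rho y)\geq0$ outside a compact set, with strict inequality near the punctures. Enlarge that compact set so that its complement lies in $\{\rho=1\}$. By Step~1, finitely many curves $c_i$ can be chosen with $\alpha\wedge\sum\theta_{c_i}>0$ on it. For large $T$, the form $d(\rho y)+T\sum\theta_{c_i}$ is transverse and has zero gaps.
\end{proof}

\begin{prop}\label{p:equiv}
The spaces $\W$ and $\prod\F_j$ are $\Aut(\C)$-equivariantly homotopy equivalent.
\end{prop}

\begin{proof}
Let $\Z_j=\{(S,b):S\in\W_j,\ b\in K_0(S)\}$. By Proposition~\ref{p:swap} and Lemma~\ref{l:closegap}, it is an open subset of an affine bundle over $\W_j$, with nonempty convex fibers.

Proposition~\ref{p:swap} identifies $\Z_j$ with the set of pairs $(S',b')$ such that $b'\in K_w(S')$ gives length greater than $N$ to all vertical saddle connections. Nonrigidity is automatic here: the period vector of $S'$ lies in $H^1_c(M;\Lambda)$, and is nonzero on each vertical saddle connection. So $\Z_j$ is also an open subset of an affine bundle over $\F_j$. Its fibers are convex, and they are nonempty by Lemma~\ref{l:opengap}.

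For a cylinder put $\Z_j=\W_j=\F_j$. The two projections
\[
\W\longleftarrow\textstyle\prod\Z_j\longrightarrow\prod\F_j
\]
commute with relabeling. Each has a section, built with a partition of unity and made equivariant by averaging. Linear interpolation in the fibers retracts $\prod\Z_j$ onto either section.
\end{proof}

\section{Quadratic differentials with two marked prongs}\label{s:two}

Let $\K$ be a connected component of a stratum $\Q(k_1,\dots,k_n)$ of genus $g$. Let $\K^{(1)}$ be the space of surfaces of $\K$ with a marked prong $v_1$ at a point $P_1$ of order $k_1$. In $\K^{(2)}$ we also mark a prong $v_2$ at another point $P_2$, of order $k_2$. Only framed points may have order $0$.

\begin{ths}\label{t:two}
The space $\K^{(1)}$ is connected. The space $\K^{(2)}$ is connected except in cases \emph{c)} and \emph{d)} of the Main Theorem, where it has the number of components stated there.
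\end{ths}

\subsection{Known results and first reductions}
By \cite{MS}, the only empty strata are $\Q(\emptyset)$, $\Q(1,-1)$, $\Q(3,1)$ and $\Q(4)$, up to marked points.

The \emph{hyperelliptic components} \cite{L} consist of the differentials
\begin{equation}\label{e:hyp}
q=\frac{c\,x^{m_1}dx^2}{\prod_{l}(x-a_l)}
\quad\text{on the curve}\quad y^2=x^{\epsilon}\prod_{l}(x-a_l).
\end{equation}
Here $m_1,m_2\geq-1$ are not both $-1$, and the $a_l$ are $m_1+m_2+4$ distinct nonzero numbers. We set $\epsilon=1$ if $m_1$ is even and $\epsilon=0$ otherwise. Above $x=0$ there are two singularities of order $m_1$ if $m_1$ is odd, and one of order $2m_1+2$ if it is even. The same holds above $\infty$ with $m_2$. The involution $\iota(x,y)=(x,-y)$ preserves $q$.

By \cite{L,CM}, a nonempty stratum has exactly one nonhyperelliptic component, with the following exceptions.
\begin{itemize}
\item The strata $\Q(2,-1,-1)$, $\Q(1,1,-1,-1)$, $\Q(2,2)$, $\Q(2,1,1)$ and $\Q(1,1,1,1)$ are entirely hyperelliptic.
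\item The \emph{exceptional} strata are $\Q(9,-1)$, $\Q(6,3,-1)$, $\Q(3,3,3,-1)$, $\Q(12)$, $\Q(9,3)$, $\Q(6,6)$, $\Q(6,3,3)$ and $\Q(3,3,3,3)$. Each has two nonhyperelliptic components. If $3D$ is the divisor of zeros, they are distinguished by $h^0(D)=1$ or $2$.
\end{itemize}
Strata of genus $0$ and $1$ are connected. Finally, the space of surfaces of $\K$ with one chosen singularity of a given order is connected \cite[Proposition~4.4]{B3}.

Rotating a surface by $\pi$ brings it back to itself and moves every prong by one step. Hence $\K^{(1)}$ is connected if $k_1\neq0$. A regular point with a prong is a point of the holonomy double cover, which is connected. So adding such a point does not change the number of components. This proves the theorem for $\K^{(1)}$, and for $\K^{(2)}$ when $k_1k_2=0$. From now on all orders are nonzero.

Suppose that the space of triples $(S,P_1,P_2)$ is connected. The group $\mathbb Z/(k_1+2)\times\mathbb Z/(k_2+2)$, which turns the two prongs, then acts transitively on $\pi_0(\K^{(2)})$. The element $(1,1)$ acts trivially. So the number $e$ of components satisfies
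\begin{equation}\label{e:e}
e\mid k_1+2,\qquad e\mid k_2+2,\qquad e\mid n_1-n_2,
\end{equation}
whenever some loop of triples turns the prongs by $n_1$ and $n_2$ steps. If $q\sim c_iz^{k_i}dz^2$ in a local coordinate at $P_i$, then $-n_i$ is the winding number of $c_i$ along the loop.

\subsection{A gluing lemma}
The following construction is a flat version of plumbing \cite{BCGGM}. Its use to turn prongs is modeled on \cite{B6}.

Let $S'$ be a closed flat surface with nontrivial holonomy. Let $Q_i$ be some of its singular or marked points, of angles $\kappa_i\pi$. Let $\phi_t$, $0\leq t\leq1$, be a continuous family of quadratic differentials on $\mathbb{CP}^1$ with constant orders. Assume that $\phi_t$ has one pole of order $\kappa_i+2$ for each $i$, and otherwise a nonempty set of zeros and simple poles. Assume also that we are given M\"obius coordinates $z_i$, continuous in $t$ and infinite at the $i$th pole, in which
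\[
\phi_t=\bigl(1+O(1/z_i)\bigr)z_i^{\kappa_i-2}dz_i^2 .
\]

\begin{lem}\label{l:glue}
For large $T$ there is a continuous family $S_t$ of closed flat surfaces with nontrivial holonomy. Its singularities are those of $S'$ and $\phi_t$ other than the $Q_i$ and the corresponding poles. Near them, the flat structure is that of $T\cdot S'$ or of $\phi_t$. For fixed $T$, the surface $S_t$ depends only on $\phi_t$ and the coordinates $z_i$.

If $S'$ has no involution preserving its differential and its set of singular and marked points, then $S_0$ is not in a hyperelliptic component.
\end{lem}

\begin{proof}
Let $\omega$ be the twisted square root of the differential of $S'$. After rescaling $S'$, we have $\omega=w_i^{\kappa_i/2-1}dw_i$ on disjoint discs $|w_i|\leq3$ around the $Q_i$. Integrating term by term gives
\[
\sqrt{\phi_t}=z_i^{\kappa_i/2-1}dz_i+r_i\frac{dz_i}{z_i}+dh_i,
\qquad h_i=O\bigl(|z_i|^{\kappa_i/2-1}\bigr),
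\]
where $r_i$ is bounded, and is zero if $\kappa_i$ is odd.

For $\kappa_i$ even, choose a closed complex twisted form $\theta_i$ equal to $dw_i/w_i$ on the $i$th disc, and zero on the other discs and near the other singularities. It exists because the twisted $H^2_c$ of the complement of the discs and singularities vanishes. Let $\rho_i$ be a cutoff function equal to $1$ for $|w_i|\leq3/2$ and to $0$ for $|w_i|\geq2$.

Glue $S'\setminus\bigcup\{|w_i|<1\}$ to the part of the sphere where all $|z_i|\leq T^{2/\kappa_i}$, by $z_i=T^{2/\kappa_i}w_i$. On the sphere use the form $\sqrt{\phi_t}$. On the other part use
\[
T\omega+\sum r_i\theta_i+\sum d(\rho_ih_i).
\]
These closed forms agree near the gluing circles. The second is $T(\omega+o(1))$, uniformly in $t$, and equals $T\omega$ near the singularities. Their real and imaginary parts define the flat structure $S_t$.

As $T\to\infty$, the surfaces $T^{-1}S_0$ converge to $S'$ on compact subsets of $S'\setminus\{Q_i\}$. The remaining part has small diameter and contains a singularity. Suppose that they have involutions for a sequence of values of $T$. These preserve the distance to the singular set. So they subconverge to an automorphism of $S'$, of order at most two, that preserves its singular and marked points. If the limit were the identity, the involutions would be small translations on some disc, hence trivial. This proves the last assertion.
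\end{proof}

\subsection{Nonexceptional strata}

\begin{prop}\label{p:upper}
Let $\K$ be the nonhyperelliptic component of a nonexceptional stratum. The space of triples $(S,P_1,P_2)$ is connected. Moreover $e=1$, except possibly in case \emph{d)}, where $e$ divides $3$.
\end{prop}

\begin{proof}
Put $s=\max(3-g,0)$. Surfaces of $\K$ have at least $s$ poles. Take $S'\in\Q(4g-4+s,-1^s)$, and let $Q_1$ be a singularity of order $4g-4+s$.

For $g\geq2$ we can choose $S'$ without involution. For $g=2$, any automorphism fixes the unique pole and is trivial. For $g\geq3$, consider an involution with quotient of genus $h$. The quotient lies in a stratum of dimension $2g-2h$, while $\Q(4g-4)$ has dimension $2g-1$. If $h=0$, all orders on the quotient are odd, so the differential of $S'$ would be a square. Hence a generic $S'$ has no involution.

Let $J$ index all the singularities except $s$ of the poles. Apply Lemma~\ref{l:glue} to paths of differentials
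\[
\phi=\prod_{j\in J}(z-a_j)^{k_j}\,dz^2,\qquad a_j\text{ distinct},
\]
with the coordinate $z$. The glued surfaces lie in $\K$.

\emph{Permuting the singularities.}
Moving the $a_j$ realizes every permutation of $J$ that preserves the orders. For $g\geq3$ this shows that the space of triples is connected. For $g=2$ we get all such permutations fixing one pole, and loops of $\K$ act transitively on the poles by \cite{B3}. So again we get all permutations. For $g\leq1$, the stratum with all singularities labeled is connected. It is a $\mathbb C^*$-bundle over $\mathcal M_{0,n}$ if $g=0$. If $g=1$, it is a $\mathbb C^*$-bundle over an open subset of $\mathcal M_{1,n-1}$, because the position of one pole is determined by the other points.

\emph{First loops.}
Assume that $e>1$. Then $k_1,k_2\geq1$ by \eqref{e:e}, so $1,2\in J$. For $j\in J\setminus\{1,2\}$, move $a_j$ around a loop that encircles $a_1$ only. The leading coefficient of $\phi$ winds $k_j$ times at $a_1$, and does not wind at $a_2$. Hence
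\begin{equation}\label{e:kj}
e\mid k_j\qquad\text{for } j\in J\setminus\{1,2\}.
\end{equation}
In particular the surfaces have exactly $s$ poles. This is impossible for $g=0$. For $g=1$ it forces the hyperelliptic stratum $\Q(1,1,-1,-1)$.

For $g=2$ the orders in $J$ sum to $5$, so \eqref{e:e} and \eqref{e:kj} give $e\mid9$. Thus $k_1\equiv k_2\equiv1\pmod3$, and the other zeros have orders divisible by $3$. This leaves the first two strata of d). In both, a framed point has order $1$, so $e\mid3$.

\emph{Second loops.}
Now let $g\geq3$, so that there are no poles. We may assume $k_2\leq k_1$. Put
\[
\kappa=\sum_{j\neq2}k_j=4g-4-k_2 .
\]
Then $\kappa\geq2g-2$, and $\kappa\equiv-2\pmod e$. Let $a=1$, or let $a=2$ if $g\geq4$. Choose a new surface
\[
S'\in\Q(a-2,\ \kappa-a-2,\ k_2),
\]
of genus $g-1$, and call these three points $Q_1$, $Q_2$ and $P_2$. The stratum is nonempty. For $a=1$, the point $Q_1$ is the unique pole, so $S'$ has no involution. For $a=2$ it is the unique marked regular point, and a generic choice of it excludes involutions.

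With $m=a(\kappa-a)$ and fixed distinct nonzero $a_j$, put
\[
\phi_t=e^{2\pi imt}\,z^{-a-2}\prod_{j\neq2}(z-a_j)^{k_j}\,dz^2 .
\]
Normalized coordinates at the two high order poles are $c\,e^{2\pi imt/a}/z$, for a constant $c$, and $e^{2\pi imt/(\kappa-a)}z$. They take the same values at $t=0$ and $t=1$. So Lemma~\ref{l:glue} gives a loop in $\K$. It turns $v_1$ by $-m$ steps and fixes $v_2$. As $m\equiv-a(a+2)\pmod e$, we get $e\mid a(a+2)$.

For $g\geq4$, the number $e$ divides both $3$ and $8$, a contradiction. For $g=3$ we get $e=3$. Then $k_1\equiv k_2\equiv1\pmod3$, and $3$ divides the other orders. The partitions of $8$ with this property give the last five strata of d).
\end{proof}

\subsection{Exceptional strata}
We use the description of these strata by $3$-torsion on an elliptic curve, which is due to Chen and M\"oller \cite{CM}.

\begin{prop}\label{p:exc}
If $\K$ is a nonhyperelliptic component of an exceptional stratum, then $\K^{(2)}$ is connected.
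\end{prop}

\begin{proof}
The stratum $\Q(12)$ has only one singularity. For $\Q(9,-1)$ the claim follows from \eqref{e:e}. So assume that the zeros have orders $3d_1,\dots,3d_r$ with $r\geq2$. Note that $\sum d_j=g$.

Let $Y$ be the projective plane if $g=3$, and a smooth quadric surface if $g=4$. Let $E=\{G=0\}\subset Y$ be a smooth genus one curve, with $G$ of degree $3$ or $2$ respectively. The hyperplane class $L$ has degree $g$ on $E$. Fix $\tau\in\operatorname{Pic}^0(E)$ with $3\tau=0$, and choose distinct points $Z_j\in E$ with
\[
D=\sum d_jZ_j\sim L+\tau .
\]
If some $d_j$ equals $1$, the possible choices form a nonempty open subset of $E^{r-1}$. Otherwise $(d_1,d_2)=(2,2)$, and we also fix the class of $Z_1+Z_2$. In either case the set of choices is connected, and is stable under permutations of points with equal $d_j$.

Since $H^1(Y,\mathcal O(3)(-E))=0$, some cubic form $R$ cuts out $3D$ on $E$. If $g=3$, let $\ell_0$ be the equation of a line transverse to $E$ and missing the $Z_j$. If $g=4$, put $\ell_0=1$. For a linear form $\ell$, let
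\[
X=\{F=0\}\subset Y,\qquad F=\ell_0R+G\ell .
\]
For general $\ell$ the curve $X$ is smooth. This follows from Bertini's theorem away from the finite set $E\cap\{\ell_0R=0\}$, and from $dF=d(\ell_0R)+\ell\,dG$ on that set.

Thus $X$ is a canonical curve of genus $g$. Let $\Omega$ be the Poincar\'e residue associated with $F$, which trivializes $K_X(-1)$, and put
\[
q=(G/\ell_0)\,\Omega^2 .
\]
The divisor of zeros of $q$ is $3D$. For $g=3$ there is one simple pole, at $\ell_0=\ell=0$. For $g=4$ the differential is not a square, since otherwise $G$ would be the square of a linear form on $Y$.

The curves $X$ and $E$ have contact of order $3d_j$ at $Z_j$, so $D$ is the same subscheme on both. By Riemann--Roch, $h^0(X,D)=2$ if and only if $D$ lies in a hyperplane, that is, if and only if $\tau=0$. So for a suitable $\tau$ all these surfaces lie in $\K$. The parameters $(Z_j,R,\ell_0,\ell)$ form a connected space. Hence every permutation of zeros of equal order is realized by a loop, and the space of triples is connected.

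If $P_1$ or $P_2$ is the pole, then $e=1$. Otherwise replace $\ell$ by $\ell+t\ell'$, where $\ell'(P_2)=0\neq\ell'(P_1)$. We stay in $\K$ for all but finitely many $t\in\mathbb C$. In local coordinates $(u,G)$ centered at $P_i$, the equation of the curve is
\[
f(u)+G\,B_t(u,G)=0,\qquad B_t(0,0)=b_i(t)=b_i(0)+t\ell'(P_i),
\]
where $f$ vanishes to order $k_i$. On the curve, $G\sim-f(u)/b_i(t)$, and $\Omega$ is asymptotic to a constant multiple of $du/b_i(t)$. So the leading coefficient of $q$ at $P_i$ is a constant times $b_i(t)^{-3}$.

The function $b_2$ is constant. A small loop around the root of $b_1$ therefore gives $e\mid3$. As $e\mid k_1+2$ and $3\mid k_1$, we conclude that $e=1$.
\end{proof}

\subsection{The seven sporadic cases}

\begin{prop}\label{p:seven}
In case \emph{d)}, the space $\K^{(2)}$ has three components.
\end{prop}

\begin{proof}
By Proposition~\ref{p:upper} it suffices to find an invariant with three values. In each of the seven strata, the numbers $\lfloor k_j/3\rfloor$ over all zeros sum to $g-1$. So there is a nonzero holomorphic $1$-form $\eta$ vanishing to order at least $\lfloor k_j/3\rfloor$ at each zero. The meromorphic $1$-form $\eta^3/q$ has at most simple poles at $P_1$ and $P_2$, and no other pole.

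For $i=1,2$, let $z$ be the unique coordinate at $P_i$ in which $q=-z^{k_i}dz^2$ and $v_i$ is the positive real axis. Write
\[
\eta=\bigl(a_i+O(z)\bigr)z^{(k_i-1)/3}dz .
\]
The residue of $\eta^3/q$ at $P_i$ is $-a_i^3$. Hence $a_1^3+a_2^3=0$.

We claim that $a_1\neq0$. Otherwise $a_2=0$ as well, and $\eta$ has at least $g+1$ zeros. This is impossible for $g=2$. For $g=3$ it determines the divisor of $\eta$. In the order of the list, the function $x=\eta^2/q$ then has divisor
\[
P_2-P_1,\quad 0,\quad P_2-P_3,\quad P_1+P_2-2P_3,\quad P_1+P_2-P_3-P_4,
\]
where $P_3,P_4$ are the unframed zeros. A function of degree one cannot exist, and a constant $x$ would make $q$ a square. In the last two cases $x$ is a hyperelliptic map, and comparing divisors gives $q=c\,x\,dx^2/y^2$. This is \eqref{e:hyp} with $m_1=1$, contrary to the choice of $\K$. The claim follows.

By the claim, the space of such forms $\eta$ has dimension one, so it varies continuously with the surface. Therefore
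\[
\zeta=-a_1/a_2
\]
is a continuous function from $\K^{(2)}$ to the cube roots of unity. Turning $v_1$ by one step multiplies it by a primitive cube root of unity, so all three values occur.
\end{proof}

\subsection{Hyperelliptic components}
We finish the proof of Theorem~\ref{t:two}. Let $\K$ be given by \eqref{e:hyp}. The involution $\iota$ varies continuously. In genus one it is the unique involution with rational quotient that exchanges the two poles.

The condition $P_2=\iota(P_1)$ is open and closed. It requires $k_1=k_2=k$ to be odd. The surfaces satisfying it form a copy of $\K^{(1)}\times\mathbb Z/(k+2)$, where the second factor is the angle from $\iota(v_1)$ to $v_2$ divided by $\pi$. This gives $k+2$ components.

The other surfaces can be written with $P_1$ above $0$ and $P_2$ above $\infty$. We show that they form a connected set. Move $a_1$ once around $0$. This does not affect the points and prongs above $\infty$. The number $A=\prod(-a_l)$ winds once.

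If $m_1$ is odd, the two points $(0,\pm\sqrt A)$ are exchanged, and their prongs, viewed in the $x$-plane, turn by one step. Since $m_1+2$ is odd, this permutes the $2(m_1+2)$ prongs above $0$ cyclically. If $m_1$ is even, then
\[
q\sim4cA^{-m_1-3}\,y^{2m_1+2}dy^2
\]
at the point above $0$. Since $m_1+3$ is prime to $2m_1+4$, the prongs are again permuted cyclically. The same argument applies above $\infty$, and the space of parameters $(c,a_l)$ is connected. This proves connectedness.

When $k_1=k_2=k$ is odd, this second set is nonempty only in $\Q(k,k,k,k)$. Theorem~\ref{t:two} follows. \qed

\section{Configuration domains in arbitrary genus}\label{s:end}

We need the following result of Boissy \cite[Theorem~1.3 and Section~4]{B5}.

\begin{NNths}[Boissy]
Let $\K$ be a component of a stratum of Abelian differentials, possibly with marked regular points. Label all zeros and marked points, and mark an upward prong at each. The resulting space has:
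\begin{itemize}
\item $h$ components if $\K$ is $\mathcal H^{hyp}(h-1,h-1)$, up to marked points;
\item two components if $\K$ is nonhyperelliptic and has a zero of odd degree;
\item one component otherwise.
\end{itemize}
\end{NNths}

In the first case the invariant is the angle from $\iota(v_1)$ to $v_2$, where $v_1,v_2$ are the prongs at the two zeros. In the second case it is a parity, computed as follows (see also \cite{B6}). Pair the zeros of odd degree according to their labels. Join each pair by an arc that begins and ends along the marked prongs, the arcs being simple and disjoint. Suppose that the tangent to the $i$th arc turns by $(2n_i+1)\pi$. Take a symplectic basis of simple closed curves $a_l,b_l$ avoiding the arcs and the singularities. Up to a constant, the invariant is
\[
Sp=\sum_l(\ind a_l+1)(\ind b_l+1)+\sum_i n_i\pmod2 .
\]
It depends only on the labels and prongs at the zeros of odd degree. It changes when one of these prongs is turned by $2\pi$.

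\begin{proof}[Proof of the Main Theorem]
Part~(1) follows from \eqref{e:V} and Propositions~\ref{p:W} and~\ref{p:equiv}.

For part~(2), a piece with nontrivial holonomy has at most two boundary components, by Lemma~\ref{l:length}. So Theorem~\ref{t:two} applies to it.

If the holonomy is trivial, $\F_j$ is obtained from the space of Boissy's theorem by forgetting the labels and prongs of the unframed zeros. The angle survives if both zeros are framed. Otherwise, turning a forgotten prong identifies all its values. In the same way, $Sp$ survives if and only if all zeros of odd degree are framed. This gives a) and b).
\end{proof}

\begin{rem}\label{r:aut}
An element of $\Aut(\C)$ permutes the pieces and the framed points, and turns the base prongs. Its effect on the invariants is as follows.
\begin{itemize}
\item The angles in a) and c) are shifted when a prong is turned. They change sign when the two points are exchanged. The extra component of $\Q(k,k,k,k)$ is preserved.
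\item The root $\zeta$ in d) is multiplied by $e^{\pm2\pi i/3}$ when a prong is turned by one step. It is inverted when the two points are exchanged.
\item The parity $Sp$ changes when a prong at a zero of odd degree is turned by $2\pi$. It also changes when two zeros of the same odd degree are exchanged: pair them together, and note that reversing an arc replaces $n_i$ by $-n_i-1$.
\end{itemize}
If an automorphism exchanges upward and downward prongs, one first turns all the prongs of that piece by $\pi$. This is the effect of a rotation, so it does not change the component.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:low}]
Let $g\leq1$. A noncylinder piece with trivial holonomy has genus one, so its boundary stratum consists of tori with marked points. A negative piece has a connected boundary stratum. If it has two framed points, the graph is a cycle, so the piece has genus at most $g-1$, hence genus zero. None of the cases a)--d) occurs, and every $\F_j$ is connected.

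For $g=0$, every noncylinder piece is negative and of genus zero. Then $\F_j$ has a finite cover in common with a $\mathbb C^*$-bundle over some $\mathcal M_{0,n}$. So all the $\F_j$ are aspherical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:high}]
The two configurations below consist of one saddle connection whose complement is a single negative piece. They occur in their strata, by Lemma~\ref{l:opengap} followed by gluing and a horizontal stretch.

In $\Q(4g-3,1,-1,-1)$, take a saddle connection joining the two zeros. The group $\Aut(\C)$ is trivial. The boundary stratum $\Q(4g-2,-1,-1)$ has two components for $g\geq2$, and there is one framed point. So there are two domains.

In $\Q(4g-6,2)$, take a closed saddle connection at the first zero, with angle $(2g-2)\pi$ on both sides. The boundary stratum is $\Q(2g-5,2g-5,2)$, framed at its first two zeros. For $g\geq4$ it has a nonhyperelliptic component, which contributes one domain. Its hyperelliptic component gives an angle in $\mathbb Z/(2g-3)$. The group $\Aut(\C)=\mathbb Z/2$ changes the sign of this angle, which leaves $g-1$ orbits. The total is $g$.
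\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:delta}]
Once $|\gamma_1|$ is normalized to $1$, the condition involving $\delta$ says that the area exceeds $\delta^{-2}$. By Proposition~\ref{p:W} it suffices to compare the spaces $\W$ for $N$ and $N'$. The corresponding spaces $\prod\Z_j$ of Proposition~\ref{p:equiv} are nested, and both project to $\prod\F_j$ by equivariant homotopy equivalences. So the inclusion is one as well.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[AA]{AA} P.~Apisa, J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem[B1]{B1} C.~Boissy, \emph{Degenerations of quadratic differentials on $\mathbb{CP}^1$}, Geom. Topol. 12 (2008), 1345--1386. Numbering as in arXiv:0708.3541.

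\bibitem[B2]{B2} C.~Boissy, \emph{Configurations of saddle connections of quadratic differentials on $\mathbb{CP}^1$ and on hyperelliptic Riemann surfaces}, Comment. Math. Helv. 84 (2009), 757--791.

\bibitem[B3]{B3} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, Discrete Contin. Dyn. Syst. 32 (2012). Numbering as in arXiv:0904.3826.

\bibitem[B4]{B4} C.~Boissy, \emph{Ends of strata of the moduli space of quadratic differentials}, Geom. Dedicata 159 (2012).

\bibitem[B5]{B5} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier 63 (2013). Numbering as in arXiv:1010.5719.

\bibitem[B6]{B6} C.~Boissy, \emph{Moduli space of meromorphic differentials with marked horizontal separatrices}, Algebr. Geom. Topol. 20 (2020).

\bibitem[Ca]{Ca} E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969.

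\bibitem[CC]{CC} D.~Chen, Q.~Chen, \emph{Principal boundary of moduli spaces of abelian and quadratic differentials}, Ann. Inst. Fourier 69 (2019).

\bibitem[CM]{CM} D.~Chen, M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[CMZ]{CMZ} M.~Costantini, M.~M\"oller, J.~Zachhuber, \emph{The area is a good enough metric}, Ann. Inst. Fourier 74 (2024).

\bibitem[EMZ]{EMZ} A.~Eskin, H.~Masur, A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. IH\'ES 97 (2003).

\bibitem[KZ]{KZ} M.~Kontsevich, A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem[L]{L} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

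\bibitem[MS]{MS} H.~Masur, J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993).

\bibitem[MZ]{MZ} H.~Masur, A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. 18 (2008). Numbering as in arXiv:math/0402197.

\bibitem[MW]{MW} Y.~Minsky, B.~Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\end{thebibliography}

\end{document}
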